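\documentclass[amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Cluster Mergings under Dilation: Exact Recovery of \\
Density and Disorder in Multiple-Object Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the points of a planar pattern are dilated, the number of cluster
mergings defines a curve that has been proposed, on empirical grounds, as a
measurement of density and disorder. We prove that, for co-existing Poisson
patterns and Gaussian perturbations of a given lattice, this one curve
determines the number of patterns and the area, density and disorder of each.
These can be estimated from the mergings of $n$ points with the optimal error
$n^{-1/2}$. For a single perturbed lattice, the curve also decides whether the
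lattice is hexagonal. The proofs rest on a two-term asymptotic law for the
last clusters to merge.
\end{abstract}

\maketitle

Percolation theory describes how separate objects join into clusters as a
parameter grows \cite{Stauffer}, and the same mechanism can be imposed on a
given set of objects in order to measure it. Costa \cite{Costa} proposed to
dilate the objects, count the mergings and rescale their rate into a function
$h(s)$. He argued from examples that the peaks of $h$ give the densities of
co-existing patterns, that their widths give the degree of perturbation of a
hexagonal lattice, and that the result supports a hexagonal arrangement of
retinal ganglion cells. The merging radii are half the edge lengths of the
minimal spanning tree, an earlier indicator of order \cite{Dussert}, and the
cluster count is now called the zeroth Betti curve. For independent samples
its limit is known \cite{PY,Goel} and depends only on the distribution of the
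values of the density \cite{Vishwanath}. Conversely, Fleckenstein and Hellmer
\cite{FH} proved that the Euler characteristic curve determines that
distribution. These results do not involve lattice order. For a single
perturbed lattice, the disorder has been fitted numerically with persistence
diagrams \cite{GMS} and pair statistics \cite{Flimmel}. The lattice can be
recovered from the coordinates of the points \cite{Yakir}, and parametric
inference is available when the lattice is also observed \cite{CR}. The
probability of an empty disc of radius $r$ is $\exp(-\Theta(r^4))$ for Gaussian
perturbations \cite{ESY}. To our knowledge, it has remained open whether the
merging count can separate density from disorder. The difficulty is that a wide
peak may equally come from a spread of densities. Here we show that the
separation is possible, at the best attainable rate. We first define the
patterns and state four theorems, then analyze the last clusters to merge, and
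apply the analysis to mixtures, to hexagonal order and to finite samples.

Let $\Lambda$ be a planar lattice with one site per unit area, for instance the
hexagonal one, and let $V$ be its half-open Voronoi cell at the origin. For
$0\le\sigma<\infty$, the pattern $X_\sigma$ consists of the points
$x_z=z+\xi_z$, $z\in\Lambda$, where the $\xi_z$ are independent centered
Gaussian vectors of variance $\sigma^2$ per coordinate. We write $X_\infty$ for
the Poisson pattern of unit density. A pattern of \emph{type} $(\gamma,\sigma)$,
with density $\gamma$ and disorder $\sigma$, is $\gamma^{-1/2}X_\sigma$ in any
position and orientation. Dilation by discs of radius $d$ joins the points at
distance at most $r=2d$. If a finite pattern then has $N(r)$ clusters, the number
of mergings is $C(d)=N(0)-N(2d)$, and Costa's $h(s)$ is, up to a constant, a
Gaussian smoothing of the measure $e^{2s}\,dC(e^s)$. Such smoothing is injective
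on finite measures, so $h$, $C$ and $N$ carry the same information. We work with
$N$.

Let $n_\sigma(r)$ be the mean number of finite clusters of $X_\sigma$ whose
leftmost point lies in $V$. Co-existing patterns are described by a finite
measure $\mu$, which gives the area occupied by each type, and by the curve
\begin{equation}
 n_\mu(r)=\int \gamma\, n_\sigma(\sqrt{\gamma}\,r)\,d\mu(\gamma,\sigma).
 \label{eq:mix}
\end{equation}
To obtain a sample, take non-overlapping patches $W_1,\dots,W_k$ in the unit
square, each a finite union of polygons, with areas $w_j$. Place in $LW_j$ an
independent pattern of type $(\gamma_j,\sigma_j)$, keeping the points whose
lattice sites lie in $LW_j$ (in the Poisson case, the points that lie there).
The cluster count of the whole sample is $N_L(r)$. We show below that $N_L/L^2$
tends to $n_\mu$ with $\mu=\sum_j w_j\delta_{(\gamma_j,\sigma_j)}$. Continuous
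measures describe limits of ever finer patches, as in a density gradient. We
call $\mu$ \emph{admissible} if it involves finitely many values of
$\sigma\in[0,\infty]$, its densities lie in a compact subset of $(0,\infty)$,
and for each $0<\sigma<\infty$ its restriction $\mu_\sigma$ is a finite sum of
point masses and of measures with real-analytic densities on closed intervals.
The parts $\mu_0$ and $\mu_\infty$ need no regularity.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\beta=\sigma^{-2}$. Uniformly
for $\beta$ in compact subsets of $(0,\infty)$, as $r\to\infty$,}
\begin{eqnarray}
 \log n_\sigma(r)&=&-\frac{\pi}{24}\,\beta r^4-\frac{5\pi}{4}\,r^2\log r+O(r^2),
 \label{eq:tail}\\
 \partial_\beta\log n_\sigma(r)&=&-\frac{\pi}{24}\,r^4+O(r^2).
 \label{eq:deriv}
\end{eqnarray}
\emph{Here $n_\sigma(r)$ is locally Lipschitz in $\beta$, and
Equation~\ref{eq:deriv} holds for almost every $\beta$.}

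\medskip\noindent\textbf{Theorem 2.} \emph{Fix $\Lambda$. If $\mu$ and $\mu'$
are admissible and $n_\mu=n_{\mu'}$ almost everywhere, then $\mu=\mu'$.}

\medskip\noindent\textbf{Theorem 3.} \emph{For a single pattern with
$0<\sigma<\infty$ built on an unknown lattice, the curve $n_\mu$ determines the
area, the density, the disorder, and whether the lattice is hexagonal.}

\medskip\noindent\textbf{Theorem 4.} \emph{Suppose that the $k$ patches have
distinct types, with $w_j\ge\eta$, $\gamma_j\in[\eta,1/\eta]$ and
$\sigma_j\in[\eta,1/\eta]\cup\{\infty\}$. There is an estimator of $k$ and of all
the $(w_j,\gamma_j,\sigma_j)$, using only $N_L$, $L$, $\Lambda$ and $\eta$, whose
mean error is $O(1/L)$, locally uniformly in the types. No estimator has a
smaller order of error in this sense, even if it is given all the points and
their lattice sites.}

\medskip
The error in Theorem 4 is the largest difference between parameters under the
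best matching of patches, truncated at $1$. It is set to $1$ if the number of
patches, or of Poisson patches, is wrong. The sample has $n\asymp L^2$ points, so
the rate is $n^{-1/2}$. In the proofs, $c$ and $\kappa$ are positive constants
that may change from line to line. They may depend on $\Lambda$, on the patches
and on compact ranges of $\gamma$ and $\beta$. We write $B(o,a)$ for a closed
disc and $x_+=\max(x,0)$.

We begin with the effect of the finite window, and show that for all $r>0$ and
$L\ge1$
\begin{equation}
 \E\,\big|N_L(r)/L^2-n_\mu(r)\big|^2\le\kappa/L^2.
 \label{eq:window}
\end{equation}
Among six points within distance $r$ of a given point, two are within distance
$r$ of each other. Adding a point therefore changes $N$ by at most $4$. The
Efron--Stein inequality and its Poisson analogue \cite{ES,LP} give
$\operatorname{Var}N_L\le\kappa L^2$. For the mean, let $Y$ be the union of the
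infinite patterns, each intersected with its region $LW_j$. It differs from the
sample by $O(L)$ points on average. Among the clusters with no point within $r$
of a patch boundary, those of $Y$ are exactly the finite clusters of the $j$th
infinite pattern with leftmost point in $LW_j$, for some $j$. The clusters that do
have such a point number $O(L)$ on average. For $r\le1$ this follows by counting
points, and for $r>1$ from the fact that distinct clusters are more than $r$
apart. By periodicity, $\E N_L=L^2n_\mu+O(L)$, which proves
Equation~\ref{eq:window}.

It follows that $n_\sigma$ is nonincreasing in $r$, with values in $[0,1]$.
Displacements with parameters $\beta$ and $\beta'$ can be coupled so as to differ
with probability at most $\kappa|\beta-\beta'|$, and moving a point changes $N$ by
at most $8$. Letting $L\to\infty$ gives
\begin{equation}
 |n_\sigma(r)-n_{\sigma'}(r)|\le\kappa|\beta-\beta'|\qquad(r>0).
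 \label{eq:lip}
\end{equation}
In the Poisson case, an isolated point is a cluster, and the leftmost point of any
cluster has an empty half-disc on its left. Mecke's formula \cite{LP} thus yields
\begin{equation}
 e^{-\pi r^2}\le n_\infty(r)\le e^{-\pi r^2/2}.
 \label{eq:poisson}
\end{equation}

We now prove Theorem 1. For $r>\diam V$, at most one cluster has its leftmost
point in $V$. Hence $n_\sigma(r)=\P(\mathcal E)$, where $\mathcal E$ is the event
that such a finite cluster $K$ exists. Since $\P(|\xi_z|\ge t)=e^{-\beta t^2/2}$,
any region $U$ satisfies
\begin{equation}
 \P(U\text{ contains no point})\le
 \exp\Big(-\frac\beta2\sum_{z\in\Lambda}\dist(z,U^c)^2\Big).
 \label{eq:void}
\end{equation}
We also use the function $g(y)=\min(|y|,r-|y|)_+^2$, for which, uniformly in $o$,
\begin{equation}
 \sum_{z\in\Lambda}g(z-o)=\int g+O(r^2)=\frac{\pi r^4}{12}+O(r^2).
 \label{eq:sum}
\end{equation}
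Indeed, $V$ is centrally symmetric, so the value of $g$ at a site differs from its
mean over the surrounding cell by an average of second differences. These are
$O(r)$ for the $O(r)$ cells meeting the circle $|y|=r/2$. They are $O(1)$ for the
other $O(r^2)$ relevant cells, on which $g$ has bounded second derivatives.

For the lower bound in Equation~\ref{eq:tail}, require $x_z\in B(0,1/r)$ when
$|z|\le r/2$, and $|x_z|>r+1/r$ otherwise. This produces $\mathcal E$. Each of the
$\pi r^2/4+O(r)$ inner sites complies with probability at least
$cr^{-2}e^{-\beta g(z)/2}$. Each of the $3\pi r^2/4+O(r)$ sites with
$r/2<|z|\le r+1$ complies with probability at least $cr^{-1}e^{-\beta g(z)/2}$, as
is seen from the radial component of $\xi_z$. The remaining sites together
contribute at least $e^{-\kappa r}$. The product of these bounds, with
Equation~\ref{eq:sum}, gives the lower bound.

For the upper bound we consider large, intermediate and small clusters in turn.
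Large clusters satisfy
\begin{equation}
 \P(\mathcal E,\ \diam K\ge mr)\le e^{-cmr^4}\qquad(m=1,2,\dots)
 \label{eq:large}
\end{equation}
for large $r$. To see this, let $\Gamma$ be the outer boundary of the connected
compact set $K+B(0,r/2)$. It is connected, has diameter at least $mr$, meets
$V-(r/2,0)$, and stays at distance at least $r/2$ from every point of the pattern.
In a grid of squares of side $r/10$, the squares meeting $\Gamma$ are therefore
empty. They contain a family of $m$ squares, connected through sides or corners,
one of which meets $V-(r/2,0)$. There are at most $\kappa^m$ such families, and by
Equation~\ref{eq:void} each is empty with probability at most $e^{-cmr^4}$. This
proves Equation~\ref{eq:large}. We can thus fix $M$ such that the clusters with
$\diam K>Mr$ are negligible in comparison with the lower bound.

Let $B(o,a)$ be the smallest disc containing $K$. The intermediate clusters are
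those with $a\ge\varepsilon r$ and $\diam K\le Mr$, for a fixed $\varepsilon>0$.
For a compact set $A$, let $v(t)$ be the area of $A+B(0,t)$, and put
\[
 J(A)=\int\min\big(\dist(y,A),1-\dist(y,A)\big)_+^2\,dy
     =\int_0^1\min(t,1-t)^2\,dv(t).
\]
The Brunn--Minkowski inequality gives
$\sqrt{v(t+t')}\ge\sqrt{v(t)}+\sqrt\pi\,t'$, so $dv\ge2\sqrt{\pi v}\,dt$. Unless
$A$ is a point, $v(t)>\pi t^2$, and hence $J(A)>\pi/12$. Since $J$ is continuous in
the Hausdorff metric, compactness gives $J(K/r)\ge\pi/12+c$ for all intermediate
clusters. Now round $K$ to a grid of spacing $\delta r$. The resulting set $K'$
has a number of possible values that is bounded independently of $r$, and the
region $U=\{y:\delta r<\dist(y,K')<r-\delta r\}$ is empty. Moreover
\[
 \sum_z\dist(z,U^c)^2\ge r^4\,[J(K/r)-\kappa\delta]-O(r^3).
\]
For small $\delta$, Equation~\ref{eq:void} shows that these clusters are also
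negligible.

The small clusters, with $a<\varepsilon r$ and $\varepsilon\le1/10$, produce the
logarithmic term. Choose a set $T$ of at most three points of $K$ on the boundary
of $B(o,a)$ whose convex hull contains $o$. This set determines $o$ and $a$. For a
unit vector $u$, put $H(u)=\max_{y\in T}\langle y-o,u\rangle\in[0,a]$. By Cauchy's
formula, the integral of $H$ over the unit circle is the perimeter of the hull of
$T$. The hull is a point, a diameter (counted twice) or an inscribed non-obtuse
triangle. Since $\sin x\ge2x/\pi$ on $[0,\pi/2]$, in all cases
\begin{equation}
 \int H\ge4a.
 \label{eq:perimeter}
\end{equation}
Given the sites and positions of $T$, every other point $x_z$ must lie either in
$B(o,a)$ or farther than $r$ from $T$. Let $p'_z$ and $p''_z$ be the respective
probabilities, and write $z-o=tu$ with $t\ge0$. Then
\begin{equation}
 p'_z\le\kappa a^2e^{-\beta(t-a)_+^2/2},\qquad
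 p''_z\le e^{-\beta(r-t-a)_+^2/2}.
 \label{eq:crude}
\end{equation}
We claim that, for $t\le r$,
\begin{equation}
 \log(p'_z+p''_z)\le-\frac\beta2\,g(z-o)+e_z+\kappa(1+a^2)
   +\kappa r(1+a)\,\mathbf 1\{|t-r/2|<1+a\},
 \label{eq:site}
\end{equation}
where $\kappa$ does not depend on $\varepsilon$ and
\[
 e_z=\begin{cases}
   \beta at+2\log(a+1/r), & t\le r/2,\\
   -\beta(r-t)H(u)-\log(1+r-t), & r/2<t\le r.
 \end{cases}
\]
In the band $|t-r/2|<1+a$, this follows from Equation~\ref{eq:crude} and
$|e_z|\le\kappa r(1+a)$. For $t\le r/2-1-a$, it follows from
$(t-a)_+^2\ge t^2-2at$ and
$p''_z\le e^{-\beta(r/2+1)^2/2}\le r^{-2}e^{-\beta t^2/2}$. For $t\ge r/2+1+a$ we
have
\[
 p'_z\le\kappa r^2e^{-\beta(r/2+1)^2/2}\le r^{-1}e^{-\beta(r/2-1)^2/2}
 \le e^{-\beta g(z-o)/2+e_z},
\]
so only $p''_z$ matters. Take $y\in T$ attaining $H=H(u)$, and let $\rho=|z-y|$.
From $\rho^2=(t-H)^2+a^2-H^2$ we get $r/2\le\rho\le t-H+a^2/r$. The Bessel function
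satisfies $I_0(x)\le\kappa e^x/\sqrt x$, so the density of $|x_z-y|$ at $x$ is
\[
 \beta x\,e^{-\beta(x^2+\rho^2)/2}I_0(\beta x\rho)
 \le\kappa\,(x/\rho)^{1/2}e^{-\beta(x-\rho)^2/2}.
\]
Integration over $x>r$ gives
$p''_z\le\kappa e^{-\beta(r-\rho)_+^2/2}/(1+(r-\rho)_+)$. Equation~\ref{eq:site}
now follows from
\[
 (r-\rho)_+^2\ge(r-t)^2+2(r-t)H-a^2,\qquad
 1+r-t\le(1+(r-\rho)_+)(1+a^2/r).
\]

We sum Equation~\ref{eq:site} over the sites with $t\le r$, and bound the
probabilities for the other sites by $1$. The band contains $O(r(1+a))$ sites, and
comparison with integrals gives
\begin{align*}
 \sum_{t\le r/2}t&=\frac{\pi r^3}{12}+O(r^2),\\
 \sum_{r/2<t\le r}(r-t)H(u)&=\frac{r^3}{12}\int H+O(ar^2),\\
 \sum_{r/2<t\le r}\log(1+r-t)&=\frac{3\pi}{4}\,r^2\log r+O(r^2).
\end{align*}
Omitting the sites of $T$ increases the sum by at most $O(r^2)$. By
Equations~\ref{eq:sum} and \ref{eq:perimeter}, the logarithm of the conditional
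probability is at most
\begin{equation}
 -\frac{\pi}{24}\beta r^4-\frac{5\pi}{4}r^2\log r
 +r^2\Big[\frac\pi2\log(1+ar)-\frac{4-\pi}{12}\,\beta ar+\kappa a^2+\kappa\Big].
 \label{eq:small}
\end{equation}
Fix $\varepsilon$ so that $\kappa\varepsilon\le(4-\pi)\beta/24$. Since
$a^2\le\varepsilon ar$, the bracket is then bounded above. Summing over the sites
of $T$ and integrating over their positions costs a factor $O(r^6)$, which bounds
the mean number of sets of at most three points in $B(0,r)$. This proves
Equation~\ref{eq:tail}.

The derivative in Equation~\ref{eq:deriv} is obtained by convexity. Decomposing
$\mathcal E$ according to the set $S$ of sites of $K$ and the positions of its
points gives
\[
 n_\sigma(r)=\sum_S\int f_\beta\,\prod_{z\in S}dx_z,\qquad
 f_\beta=\prod_{z\in S}\frac{\beta}{2\pi}e^{-\beta|x_z-z|^2/2}
 \prod_{z\notin S}\P\big(\dist(z+\xi_z,K)>r\big).
\]
The integral runs over the connected configurations with leftmost point in $V$.
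Put $R=r+\diam K$ and $Q=|S|+R^2$, so that $K\subset B(0,R)$. Each factor of
$f_\beta$ is $\beta$ times the Laplace transform of a positive measure. Its
logarithm therefore has second derivative at least $-\beta^{-2}$. If $z\notin S$
and $|z|>4R$, the factor and its first two derivatives differ from those of the
constant $1$ by $O(e^{-c|z|^2})$. Consequently
\begin{equation}
 \log f_\beta+\kappa Q\beta^2\quad\text{is convex in }\beta.
 \label{eq:convex}
\end{equation}

Large values of $Q$ are rare. Suppose that $Q>jr^2$, with $j$ large. If
$R>\sqrt j\,r/10$, Equation~\ref{eq:large} applies. Otherwise $|S|\ge jr^2/2$, so
at least $jr^2/4$ points of $K$ come from sites with $|z|>\sqrt j\,r/5$, and each
of them has moved by at least $|z|/2$. The probability of this is at most
\[
 \Big(\sum_{|z|>\sqrt j\,r/5}e^{-\beta|z|^2/8}\Big)^{jr^2/4}\le e^{-cj^2r^4}.
\]
Thus $\P(\mathcal E,Q>jr^2)\le2e^{-c\sqrt j\,r^4}$ for all large $j$. We may
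therefore fix $j$ such that, on a slightly enlarged range of $\beta$,
\begin{equation}
 \sup_\beta\E[Q;\ \mathcal E,\ Q>jr^2]\le e^{-r^4}\inf_\beta n_\sigma(r).
 \label{eq:rare}
\end{equation}
Write $n_\sigma=n^0+n^1$, where $n^0$ is the part with $Q\le jr^2$. Sums and
integrals of log-convex functions are log-convex, so by Equation~\ref{eq:convex}
the function
\[
 \log n^0+\kappa r^2\beta^2+\frac\pi{24}\beta r^4+\frac{5\pi}4r^2\log r
\]
is convex in $\beta$. By Equations~\ref{eq:tail} and \ref{eq:rare} it is $O(r^2)$
on the enlarged range, so its derivative is $O(r^2)$ on the original range. For
$n^1$, compare the derivative in Equation~\ref{eq:convex} with the chords of a
small fixed length $\tau$, and use $\log x\le x$. This gives
$|\partial_\beta f_\beta|\le\kappa(f_{\beta+\tau}+f_{\beta-\tau}+Qf_\beta)$. By
Equation~\ref{eq:rare}, $|\partial_\beta n^1|\le\kappa e^{-r^4}n_\sigma$, and
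Theorem 1 is proved.

The first term of Equation~\ref{eq:tail} corresponds to an empty annulus whose
inner half has collapsed into a small clump. By Equation~\ref{eq:void}, isolating
a single point has the much smaller probability $\exp(-\pi\beta r^4/12+O(r^3))$ at
most. The merging curve of a perturbed lattice thus differs from its
nearest-neighbor distribution already in the leading exponent. For Poisson
patterns, by contrast, isolated points dominate at large $r$ \cite{Penrose},
although clusters conditioned to have many points are also compressed
\cite{Alexander}.

We turn to co-existing patterns, which we separate by the growth of their moments,
in the spirit of Teicher \cite{Teicher}. For $p\ge1$ let
$m_\sigma(p)=\int_0^\infty pr^{p-1}n_\sigma(r)\,dr$. By Equation~\ref{eq:mix},
\begin{equation}
 \int_0^\infty pr^{p-1}n_\mu(r)\,dr
 =\sum_\sigma m_\sigma(p)\int\gamma^{1-p/2}\,d\mu_\sigma(\gamma).
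 \label{eq:moments}
\end{equation}
We have $m_0(p)=\ell^p$, where $\ell$ is the shortest distance in $\Lambda$, and
Equation~\ref{eq:poisson} gives $\log m_\infty(p)=(p/2)\log p+O(p)$. For
$0<\sigma<\infty$ we apply Laplace's method to Equation~\ref{eq:tail}. The function
$p\log r-\pi\beta r^4/24$ is largest at $r_p=(6\sigma^2p/\pi)^{1/4}$, and at
$r=xr_p$ it is smaller by at least $cp(x-1)^2$. For $1/2\le x\le2$, the term
$r^2\log r$ varies by $O(|x-1|\sqrt p\log p)$, which can raise the maximum by only
$O(\log^2p)$. Other values of $x$ are negligible. Hence
\begin{equation}
 \log\big[\gamma^{1-p/2}m_\sigma(p)\big]
 =\frac p4\log\frac{6\sigma^2p}{\pi e\gamma^2}
  -\frac{5\sqrt{6\pi}}{16}\,\sigma\sqrt p\,\log p+O(\sqrt p).
 \label{eq:growth}
\end{equation}
The first term depends only on $\sigma/\gamma$, and the second only on $\sigma$.
Of any two distinct lattice types, one therefore dominates the other by a factor
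of at least $\exp(c\sqrt p\log p)$.

To prove Theorem 2, put
$F_\sigma(p)=\int\gamma^{1-p/2}\,d(\mu_\sigma-\mu'_\sigma)$. These are entire
functions of exponential type, bounded on the imaginary axis, and
$\sum_\sigma m_\sigma F_\sigma=0$ for $p\ge1$. The growth rates above force
$|F_\infty(p)|\le\exp(-(p/4)\log p+O(p))$. For every $b>0$, the function
$e^{bp}F_\infty(p)$ is then bounded on the positive real axis. By the
Phragm\'en--Lindel\"of principle, applied first in the two quadrants and then in
the right half-plane, it is bounded there by the supremum of $|F_\infty|$ on the
imaginary axis. Letting $b\to\infty$ gives $F_\infty=0$, and so
$\mu_\infty=\mu'_\infty$.

Suppose next that $\mu_\sigma\ne\mu'_\sigma$ for some $0<\sigma<\infty$, and let
$\gamma_\sigma$ be the lowest point of the support of their difference. That point
either carries an atom or begins an interval with a nonzero analytic density. In
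both cases Watson's lemma gives
$\log|F_\sigma(p)|=-(p/2)\log\gamma_\sigma+O(\log p)$. Hence
$\log|m_\sigma F_\sigma|$ is given by Equation~\ref{eq:growth} with
$\gamma=\gamma_\sigma$. One of these finitely many terms dominates all the others,
as well as $|m_0F_0|\le e^{\kappa p}$, so their sum cannot vanish. This
contradiction leaves $m_0F_0=0$, whence $\mu_0=\mu'_0$. Theorem 2 is proved.

The bound on the range of densities cannot be dropped. A perfect lattice of
density $\gamma=(\ell/x)^2$ has the curve $\gamma\mathbf 1\{r<x\}$. Giving it the
area $-(x/\ell)^2dn_\sigma(x)$, for every $x>0$, defines a finite measure whose
curve is $n_\sigma$. Every perturbed or Poisson pattern can thus be imitated
exactly by perfect lattices with an unrestricted range of densities.

Hexagonal order is detected at the other end of the curve. Theorem 1 holds for
every lattice, so a single pattern of area $w$ has
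\[
 \log n_\mu(r)=-\frac{\pi\gamma^2}{24\sigma^2}\,r^4
 -\frac{5\pi\gamma}{4}\,r^2\log r+O(r^2).
\]
This determines $\gamma$ and $\sigma$. The number of mergings is at most the
number of pairs within distance $r$, and at least that number minus twice the
number of two-edge paths. The mean density of $X_\sigma$ is bounded, so these
paths number $O(r^4)$ per unit area on average. As $r\to0$, therefore,
\begin{equation}
 1-n_\sigma(r)=\frac12\sum_{z\ne0}\P(|x_z-x_0|\le r)+O(r^4)
 =\frac{r^2}{8\sigma^2}\sum_{z\ne0}e^{-|z|^2/4\sigma^2}+O(r^4).
 \label{eq:onset}
\end{equation}
Thus $n_\mu(0+)=w\gamma$ gives $w$, and the next coefficient gives the last sum.
Montgomery \cite{Montgomery} proved that, for each $\alpha>0$, the hexagonal
lattice is the only minimizer of $\sum_ze^{-\alpha|z|^2}$ among planar lattices of
unit density, up to isometry. The lattice is hexagonal exactly when the sum takes
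this minimal value, which proves Theorem 3.

It remains to treat finite samples. Let $\theta$ denote a list of at most $1/\eta$
triples $(w_j,\gamma_j,\sigma_j)$ in the ranges of Theorem 4, with $w_j\le1$. Let
$n_\theta$ be its curve, $\Delta(\theta,\theta')$ the error defined above, and
$\|f\|=\int_0^\infty|f(r)|e^{-r}dr$. The lists form a compact set. By
Equation~\ref{eq:lip} and the monotonicity of $n_\sigma$, the map
$\theta\mapsto n_\theta$ is continuous. The estimator $\hat\theta$ uses the
smallest number of patches for which $\|N_L/L^2-n_\theta\|\le L^{-1/2}$ can be
achieved, and minimizes this norm among lists of that length. If there is no such
list, it is arbitrary. Let $\theta^*$ have $k$ distinct types. We shall show that
\begin{equation}
 \|n_\theta-n_{\theta'}\|\ge c\,\Delta(\theta,\theta')
 \label{eq:stable}
\end{equation}
for all $\theta$ near $\theta^*$ and all $\theta'$ with at most $k$ patches. As
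usual for mixtures \cite{Chen}, this reduces to a linear independence of
derivatives, which here comes from Theorem 1.

If Equation~\ref{eq:stable} fails, there are $\theta_i\to\theta^*$ and $\theta'_i$
with $\Delta_i=\Delta(\theta_i,\theta'_i)>0$ and
$\|n_{\theta_i}-n_{\theta'_i}\|/\Delta_i\to0$. By compactness and Theorem 2, we may
assume after relabeling that $\theta'_i\to\theta^*$. For each $p\ge1$, the integral
of $r^{p-1}|n_{\theta_i}-n_{\theta'_i}|/\Delta_i$ over $r>x$ tends to zero as
$x\to\infty$, uniformly in $i$. To check this, change one parameter at a time. For
$w_j$ use Equations~\ref{eq:tail} and \ref{eq:poisson}, and for $\beta_j$ use
Equation~\ref{eq:deriv}. For $\gamma_j$, the difference
$n_\sigma(\sqrt\gamma r)-n_\sigma(\sqrt{\gamma'}r)$ has constant sign, so its
integral is found by rescaling $r$ in each term, and the same tail bounds apply.
It follows that the difference of the moments in Equation~\ref{eq:moments} is
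$o(\Delta_i)$ for every $p$.

Along a subsequence, the differences of $w_j$, $\log\gamma_j$ and $\beta_j$,
divided by $\Delta_i$, converge to numbers $\alpha_j$, $\alpha'_j$ and
$\alpha''_j$ that are not all zero. We put $\alpha''_j=0$ for Poisson patches. In
the limit, for every $p\ge1$,
\begin{equation}
 \sum_j\gamma_j^{1-p/2}m_{\sigma_j}(p)\,G_j(p)=0,\qquad
 G_j(p)=\alpha_j+w_j\alpha'_j(1-p/2)+w_j\alpha''_jD_j(p).
 \label{eq:linear}
\end{equation}
Here $D_j(p)$ is a limit point of the difference quotients of $\log m_\sigma(p)$
in $\beta$, needed only when $\alpha''_j\ne0$. To estimate it, write
$m=m_{\sigma_j}$. This is the moment function of the positive measure
$-dn_{\sigma_j}$, so $\log m$ is convex. Comparing its slope on $[p,p+2]$ with
those on $[p/2,p]$ and $[p,2p]$, we find from Equation~\ref{eq:growth} that
$m(p+2)/m(p)\asymp\sqrt p$. Now integrate Equation~\ref{eq:deriv} against
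$pr^{p-1}n_\sigma(r)$, using Equation~\ref{eq:lip} for bounded $r$. This gives
\begin{equation}
 D_j(p)=-\frac\pi{24}\,\frac{m(p+4)}{m(p)}+O(\sqrt p),\qquad
 \frac{m(p+4)}{m(p)}\asymp p.
 \label{eq:D}
\end{equation}
In particular $G_j(p)=O(p)$.

The Poisson terms in Equation~\ref{eq:linear} add up to $m_\infty(p)$ times an
exponential polynomial. That polynomial must decay faster than any exponential, so
its coefficients all vanish. Among the lattice patches with
$(\alpha_j,\alpha'_j,\alpha''_j)\ne0$, choose the one that dominates in
Equation~\ref{eq:growth}. For this patch $G_j(p)\to0$. If $\alpha''_j=0$, then
$G_j$ is affine, so all three coefficients vanish, contrary to the choice. If
$\alpha''_j\ne0$, Equation~\ref{eq:D} gives
$m(p+4)/m(p)=\lambda p\,(1+O(p^{-1/2}))$ for some $\lambda>0$. Multiplying these
ratios along the multiples of $4$, we obtain
\[
 \log m(p)=\frac p4\log\frac{\lambda p}{e}+O(\sqrt p).
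\]
This contradicts the nonzero term of order $\sqrt p\log p$ in
Equation~\ref{eq:growth}, and proves Equation~\ref{eq:stable}.

Now let $\theta$ be the true list and $Z=\|N_L/L^2-n_\theta\|$. By
Equation~\ref{eq:window}, $\E Z^2\le\kappa/L^2$, so $Z\le L^{-1/2}$ except with
probability $O(1/L)$. On that event $\hat\theta$ has at most $k$ patches and
$\|n_{\hat\theta}-n_\theta\|\le2L^{-1/2}$. For large $L$, Equation~\ref{eq:stable}
forces it to have exactly $k$ patches, and minimality then gives
$\|n_{\hat\theta}-n_\theta\|\le2Z$. Hence
\begin{equation}
 \E\,\Delta(\hat\theta,\theta)\le\frac2c\,\E Z+\P(Z>L^{-1/2})=O(1/L).
\end{equation}
For the converse, change one $\sigma_j$ by $c/L$, or one $\gamma_j$ if the patch is
Poisson. The Kullback--Leibler divergence between the two laws of the complete
data is $O(c^2)$. For small $c$, Pinsker's inequality puts their total variation
distance below $1/2$. Every estimator then has mean error of order at least $1/L$
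under one of the two laws. This completes the proof of Theorem 4.

In summary, the count of induced mergings determines both the densities and the
disorder of co-existing patterns, and it attains the same order of accuracy as the
full configuration without any knowledge of where the patches lie. Theorem 1 also
applies to objects with a size. If they are discs of radius $d_0$, then $r$ is
replaced by $r+2d_0$, which multiplies the leading term of Equation~\ref{eq:tail}
by $1+8d_0/r$ up to the stated error. The orders $r^4$, $r^3$ and $r^2\log r$ then
distinguish all triples $(\gamma,\sigma,d_0)$, so the curves of finitely many such
perturbed lattices remain linearly independent. Some limitations should be kept in
mind. We have worked in the continuous plane with Gaussian perturbations, whereas
the examples of \cite{Costa} use pixels and bounded uniform noise, which our proofs
do not cover. The constant in Theorem 4 comes from compactness and from rare
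events, and it may be large. Explicit constants, bounded perturbations, and
mixtures in which each patch has its own unknown lattice remain to be studied.

\end{document}
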